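\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\dd}{\mathrm d}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Var}{\operatorname{Var}}
\title{Hearing the Shape of a Fluctuating Liouville Surface\\
from Its First Eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let the Dirichlet Gaussian free field evolve by Ornstein--Uhlenbeck
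dynamics.  For every $0<\gamma<2$, the path of the first Liouville
eigenvalue on an arbitrarily short time interval determines $\gamma$
and the Liouville surface.  Among smooth domains it determines the
domain and the field up to a Euclidean isometry.  As a consequence, the
first $N$ eigenvalues never form a Markov process, and the whole
spectrum forms one exactly when the Berestycki--Wong conjecture on
spectral determination holds.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Berestycki and Wong conjectured that one can hear the shape of
Liouville quantum gravity: the Dirichlet Liouville spectrum should
almost surely determine the surface \cite[Conjectures 1 and 2]{BW}; see
also \cite{Ber}.  We prove a dynamical form of this statement.  When
the field fluctuates, a single eigenvalue is enough.  The observer is
given neither the domain nor the driving noise.

The Weyl law of \cite{BW} recovers the total Liouville area, and the
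next term of the expected heat trace is studied in \cite{BK}.  Cai
proved simplicity of the spectrum and the existence of joint eigenvalue
densities \cite{Cai1}.  He then constructed deformations that preserve
any finite block of eigenvalues \cite{Cai2}, and showed that first-gap
collisions are polar for the Ornstein--Uhlenbeck form restricted to
functions of finitely many eigenvalues \cite{Cai3}.  Classical drums
are not determined by their spectra \cite{GWW}.  Positive results are
known when the observer may strike the drum at many points \cite{WWX}
or, in one dimension, insert a known point interaction \cite{ZQC}.

Let $D\subset\R^2$ be a bounded connected open set, regular for the
Dirichlet problem.  Smooth domains and simply connected domains are
included.  Equip $H=H_0^1(D)$ with
$\langle u,v\rangle_H=(2\pi)^{-1}\int_D\nabla u\cdot\nabla v\,dx$, and
let $G(x,y)\sim-\log|x-y|$ be the Green kernel.  The stationary
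Ornstein--Uhlenbeck field is the centered Gaussian process with
\[
 \E[h_s(x)h_t(y)]=e^{-|t-s|}G(x,y).
\]
We use rational times only.  For $0<\gamma<2$, let
$\mu_t=M_\gamma(h_t)$ be the Gaussian multiplicative chaos (GMC) with
$\E\mu_t(dx)=dx$.  The eigenpairs of a measure $\mu$ are given by
\begin{equation}\label{eq:eigenpairs}
 \langle\phi_n,u\rangle_H=\lambda_n\int_D\phi_nu\,d\mu\quad(u\in H),
 \qquad\int_D\phi_m\phi_n\,d\mu=\delta_{mn},
 \qquad\lambda_1<\lambda_2\le\cdots.
\end{equation}
Primes denote the same objects for a second pair $(D',\gamma')$.

\begin{theorem}\label{thm:main}
Fix $(D,\gamma)$ and $(D',\gamma')$.  There are a full-measure set of
paths $(h_t)$ and a full-measure set of paths $(h'_t)$ with the
following property.  If a path from each set satisfies, for some
$\varepsilon>0$,
\begin{equation}\label{eq:same-tone}
 \lambda_1(\mu_t)=\lambda_1(\mu'_t),\qquad t\in[0,\varepsilon)\cap\Q,
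\end{equation}
then $\gamma=\gamma'$ and there is a conformal or anticonformal
bijection $T:D\to D'$ with
\[
 T_*\mu_0=\mu_0'.
\]
If $D$ and $D'$ are smooth, then $T$ is a Euclidean isometry.
\end{theorem}

In particular, the conclusion holds almost surely on the event
\eqref{eq:same-tone} under every coupling.  Write $[h]$ for the orbit of
$h$ under the Euclidean symmetries of $D$.  These symmetries preserve
both the spectrum and the law of the field, so $[h]$ is the most that
can be recovered.

\begin{corollary}\label{cor:main}
Let $D$ be smooth and $0<\gamma<2$.
\begin{enumerate}
\item[(i)] For every $\varepsilon>0$, $[h_0]$ is almost surely a
measurable function of $(\lambda_1(\mu_t))_{0\le t<\varepsilon}$.
\item[(ii)] For $1\le N<\infty$, the process
$(\lambda_1(\mu_t),\ldots,\lambda_N(\mu_t))$ is not Markov.
\item[(iii)] The process $(\lambda_n(\mu_t))_{n\ge1}$ is Markov if and
only if $[h_0]$ is almost surely a measurable function of
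$(\lambda_n(\mu_0))_{n\ge1}$.
\end{enumerate}
\end{corollary}

By (ii), finitely many Liouville eigenvalues admit no closed analogue of
Dyson's diffusion, and the Hunt process of \cite{Cai3} differs in law
from the eigenvalue process.  The condition in (iii) is the conjecture
of \cite{BW}, read modulo symmetries; their normalization is discussed
in Remark~\ref{rem:normalization}.  We do not decide that static
conjecture, and we give no stability estimate for the reconstruction.

Section~\ref{sec:brackets} uses iterated quadratic variations to obtain
$\lambda_1$ along certain deformations that the surface itself selects.
In Section~\ref{sec:spectrum} we find among them one that creates a
small resonator.  Its avoided crossings carry $\lambda_1$, by analytic
continuation, to every other eigenvalue.  Section~\ref{sec:surface}
recovers the Green kernel from the brackets of the whole spectrum.  The
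required almost-sure properties of GMC are proved in the appendices.

\section{Preliminaries}\label{sec:preliminaries}

Put $G_x=G(x,\cdot)$ and $U\sigma=\int_DG_y\,\sigma(dy)$.  Elements of
$H$ are taken quasi-continuous.  Call a finite positive measure $\mu$ on
$D$ \emph{admissible} if it is singular with respect to Lebesgue measure
and there are $\alpha,\alpha'>0$ such that, for $0<r\le1$ and every
compact $E\subset D$,
\begin{equation}\label{eq:frostman}
 \mu(B(x,r))\le Cr^\alpha\quad(x\in D),\qquad
 \mu(B(x,r))\ge c_Er^{\alpha'}\quad(x\in E).
\end{equation}
GMC is almost surely admissible, with deterministic exponents.  For
singularity and the upper bound see \cite{Cai1,RV}.  The lower bound
follows from $\E\mu(B(x,r))^{-1}\le C_Er^{-2-\gamma^2}$ \cite{RV} and
the Borel--Cantelli lemma on dyadic grids.  We also use the rule
$M_\gamma(h+k)=e^{\gamma k}M_\gamma(h)$ for continuous $k\in H$.

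Let $\mu$ be admissible.  The logarithmic singularity of $G$ and
\eqref{eq:frostman} give $\theta\in(0,1)$, depending only on $\alpha$,
such that $\theta\le\alpha/2$ and
\begin{equation}\label{eq:green}
 \sup_{x\in D}\|G_x\|_{L^p(\mu)}<\infty\quad(p<\infty),\qquad
 \|G_x-G_y\|_{L^4(\mu)}\le C_E|x-y|^\theta\quad(x,y\in E).
\end{equation}
By regularity of $D$, also $\|G_x\|_{L^2(\mu)}\to0$ as $x\to\partial D$.
Hence $f\mapsto U(f\mu)$ is bounded from $L^2(\mu)$ into $H$, into
$C_0(D)$ and into $C^\theta(E)$.

For a complex measure $\sigma=f\mu$ with $f\in L^2(\mu)$, define an
operator on the complexification of $H$ by $K_\sigma u=U(u\sigma)$.  Then
\[
 \|K_\sigma\|_{\HS}^2\le\iint G^2\,d|\sigma|\,d|\sigma|
 \le C\|f\|_{L^2(\mu)}^2 .
\]
The nonzero eigenvalues of $K_\mu$ are the $\lambda_n^{-1}$, and
$H\to L^2(\mu)$ is compact.  The $\lambda_n$ are the zeros, with
multiplicity, of the regularized determinant \cite[Chapter 9]{Sim}
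\[
 \mathcal D(\lambda;\sigma)={\det}_2(1-\lambda K_\sigma)
\]
at $\sigma=\mu$.  Under \eqref{eq:frostman}, the Moser--Trudinger trace
inequality \cite{Cia} gives $\int\exp(ck^2)\,d\mu\le C$ for
$\|k\|_H\le1$.  Thus $e^k\mu$ is admissible for every $k\in H$, and
$k\mapsto K_{e^k\mu}$ is entire in Hilbert--Schmidt norm.  Simple
eigenpairs therefore depend analytically on $k$.

Set
\[
 Y_n=\log\lambda_n,\qquad F=-Y_1,\qquad
 S=\sum_n\lambda_n^{-2}=\iint G^2\,d\mu\,d\mu,\qquad
 \nu_n=\phi_n^2\mu .
\]
For a functional $A$, let $\dd^jA(\mu)$ be the $j$th derivative of
$k\mapsto A(e^k\mu)$ at $k=0$.  Perturbation theory gives
$\dd Y_n[k]=-\int k\,d\nu_n$ when $\lambda_n$ is simple, and
\begin{equation}\label{eq:hessian}
 \dd^2F[k,k]=\sum_{j\ge2}\frac{\lambda_j+\lambda_1}{\lambda_j-\lambda_1}
 \left(\int_Dk\phi_1\phi_j\,d\mu\right)^2\ge\Var_{\nu_1}(k).
\end{equation}
Since $G>0$, the first eigenvalue is always simple and $\phi_1>0$.  So
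$k\mapsto F(e^k\mu)$ is real analytic and convex on all of $H$.  This
convexity is also used in \cite{Cai3}.

Call an admissible measure \emph{generic} if its spectrum is simple and
the following conditions hold.
\begin{enumerate}
\item[(G1)] There are $x\in D$ and $c,\kappa>0$ with
$U\nu_1(x)-U\nu_1(y)\ge c|x-y|^\kappa$ for all $y\in D$.
\item[(G2)] For every $x\in D$ and $n\ge1$ there are arbitrarily small
$a>0$ for which the $n$th eigenfunction of $e^{-aG_x}\mu$ does not
vanish at $x$.
\item[(G3)] The sequences $(U\nu_n(x))_{n\ge1}$, $x\in D$, are linearly
independent.
\end{enumerate}

\begin{proposition}\label{prop:generic}
Almost surely, $M_\gamma(h)$ is generic.
\end{proposition}

By \cite[Theorem 1.8]{Cai1}, the spectrum is almost surely simple and
every finite vector of eigenvalues has a density.  Condition (G1) is
proved in Appendix~\ref{sec:peak}, and (G2), (G3) in
Appendix~\ref{sec:transversality}.

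\section{Iterated response brackets}\label{sec:brackets}

For analytic functionals $A,B$, define $V_B(\mu)\in H$ and the bracket
$\Gamma(A,B)$ by
\[
 \langle V_B,k\rangle_H=\gamma^2\,\dd B[k],\qquad
 \Gamma(A,B)=\dd A[V_B].
\]
In terms of the Gaussian gradient,
$\Gamma(A,B)=\langle\nabla_hA,\nabla_hB\rangle_H$.  We have
\begin{equation}\label{eq:bracket-gradient}
 V_F=\gamma^2U\nu_1,\qquad
 V_{\Gamma(A,B)}=\dd V_A[V_B]+\dd V_B[V_A].
\end{equation}
Let $\cA_1$ be the real span of $F$ and its iterated brackets.  Let
$\cA_\infty$ be the corresponding span generated by
$S,Y_1,Y_2,\ldots$.  We regard their elements as formal expressions,
which can be evaluated in either of the two models.  Each expression
involves finitely many $Y_n$, and it is analytic in $k$ wherever the
corresponding eigenvalues are simple.  Elements of $\cA_1$ are analytic
on all of $H$.

\subsection{Brackets from short paths}

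The use of quadratic variation as an additional observation is familiar
in singular filtering \cite{CKX}.  The following version needs no
moment bounds.

\begin{lemma}\label{lem:observe}
There are full-measure sets of paths in the two models on which the
following holds for $\cA=\cA_1$ and for $\cA=\cA_\infty$.  If
$A(\mu_t)=A(\mu_t')$ for all $t\in[0,\varepsilon)\cap\Q$ and all
generators $A$ of $\cA$, then the same is true for all $A\in\cA$.
\end{lemma}

\begin{proof}
Fix $A\in\cA_\infty$ and view it as a Borel function of $h$, equal to
zero where undefined.  Let $H_\Q$ be the rational span of an orthonormal
basis $(e_i)\subset C_c^\infty(D)$ of $H$.  Let $E_m$ be the set of $h$
such that
\[
 |A(h)|\le m,\qquad |A(h+k)-A(h)|\le m\|k\|_H
 \quad(k\in H_\Q,\ \|k\|_H\le1/m).
\]
By local analyticity, $E_m$ increases to a set of full measure.  The
function
\[
 A_m(h)=m\wedge\inf\{A(h+k)+2m^2\|k\|_H:k\in H_\Q,\ h+k\in E_m\}
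\]
is bounded, equals $A$ on $E_m$, and is $2m^2$-Lipschitz along $H_\Q$.
Its conditional expectations given finitely many Gaussian coordinates
have the same Lipschitz bound.  Thus $A_m$ belongs to the Gaussian
Sobolev space $\mathbb D^{1,2}$.  Differentiating at density points of
$E_m$ on coordinate lines shows that $\nabla_hA_m=\nabla_hA$ almost
everywhere on $E_m$.

Write $h_\delta=e^{-\delta}h_0+\sqrt{1-e^{-2\delta}}\,\xi$, with $\xi$
an independent free field.  For $f\in\mathbb D^{1,2}$,
\begin{equation}\label{eq:increment}
 \frac{f(h_\delta)-f(h_0)}{\sqrt{2\delta}}
 -\langle\nabla_hf(h_0),\xi\rangle_H\longrightarrow0
 \quad\text{in }L^2\text{ as }\delta\downarrow0.
\end{equation}
Indeed, this is clear for cylinder polynomials, and both terms have
norm at most $\|\nabla_hf\|_{L^2}$.  Applying \eqref{eq:increment} to
$A_m$ and using stationarity, we obtain it for $f=A$ with convergence in
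probability.  Every measurable function of $h_t$ is continuous in
probability.  Hence, for fixed $n$,
\[
 \frac1{2n\delta}\sum_{j<n}\bigl(A(h_{(j+1)\delta})-A(h_{j\delta})\bigr)^2
 -\Gamma(A,A)(h_0)\,\frac1n\sum_{j<n}Z_{j,\delta}^2\longrightarrow0
\]
in probability, where the $Z_{j,\delta}$, $j<n$, are independent
standard normal variables.

Choose $n_l\to\infty$ and rational $\delta_l$ with $n_l\delta_l\to0$ so
that the first term converges almost surely to $\Gamma(A,A)(h_0)$ in
both models.  By polarization and stationarity, $\Gamma(A,B)(\mu_t)$ is
almost surely one and the same function of the right germs of $A$ and
$B$ at $t$, in both models.  There are countably many iterated brackets
and rational times, so induction completes the proof.
\end{proof}

\subsection{Observable deformations}

Spaces closed under $\Gamma$ occur as transnormal algebras in the theory
of Riemannian foliations \cite{MR}.  The next two statements are
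analogues of the fact that a geodesic which starts orthogonally to a
leaf remains orthogonal to the leaves.

\begin{lemma}\label{lem:derivatives}
Let $\cA$ be $\cA_1$ or $\cA_\infty$.  For $A,B_1,\ldots,B_j\in\cA$, the
functional $\dd^jA[V_{B_1},\ldots,V_{B_j}]$ is given by an expression in
$\cA$ that does not depend on the model.
\end{lemma}

\begin{proof}
The case $j=1$ is the definition.  By \eqref{eq:bracket-gradient},
\[
 \dd^{j+1}A[V_B,\ldots,V_B]
 =\Gamma\bigl(\dd^jA[V_B,\ldots,V_B],B\bigr)
 -\frac j2\,\dd^jA[V_{\Gamma(B,B)},V_B,\ldots,V_B].
\]
Now use polarization and induction.
\end{proof}

Say that admissible measures $\mu$ on $D$ and $\mu'$ on $D'$ are
\emph{matched} if $A(\mu)=A(\mu')$ for all $A\in\cA_1$.  In that case
\begin{equation}\label{eq:one-step}
 A\bigl(e^{sV_B(\mu)}\mu\bigr)=A\bigl(e^{sV_B(\mu')}\mu'\bigr),
 \qquad A,B\in\cA_1,\quad s\in\R,
\end{equation}
because both sides are analytic on $\R$ and, by
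Lemma~\ref{lem:derivatives}, have the same Taylor series at zero.  The
next result allows a direction computed at a deformed measure to be
applied to the original one.

\begin{proposition}\label{prop:two-step}
Let $\mu,\mu'$ be matched and $s>0$.  Put $m=e^{sV_F(\mu)}\mu$ and
$m'=e^{sV_F(\mu')}\mu'$.  Then
\[
 \lambda_1\bigl(e^{V_B(m)}\mu\bigr)=\lambda_1\bigl(e^{V_B(m')}\mu'\bigr),
 \qquad B\in\cA_1.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:one-step}, $m$ and $m'$ are matched.  Let $\mathcal W$ be
the closure in $H\times H'$ of the linear space
$\{(V_B(m),V_B(m')):B\in\cA_1\}$.  Another application of
\eqref{eq:one-step} gives
\[
 F(e^km)=F(e^{k'}m'),\qquad(k,k')\in\mathcal W.
\]
It therefore suffices to prove $(V_F(\mu),V_F(\mu'))\in\mathcal W$.

For $t\ge0$ consider the equation
\[
 p=V_F(e^{-tp}m),\qquad p\in H.
\]
For $t>0$ it is the Euler equation of the strongly convex function
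$F(e^{-tp}m)+t\|p\|_H^2/(2\gamma^2)$.  So it has exactly one solution
$p(t)$ for each $t\ge0$, and $p(s)=V_F(\mu)$.  Its linearization
$1+t\,\dd V_F$ is at least $1$.  The implicit function theorem shows
that $p$ is analytic in $t\in[0,\infty)$ and in perturbations of $m$.
Differentiation gives Burgers' equation $\partial_tp=-\dd p[p]$.  By
\eqref{eq:bracket-gradient}, the Taylor coefficients of $p$ at $t=0$ are
$V_{B_j}(m)$, where
\[
 B_0=F,\qquad
 B_{j+1}=-\frac1{2(j+1)}\sum_{i=0}^j\Gamma(B_i,B_{j-i})\in\cA_1 .
\]
The same holds for the solution $p'(t)$ in the second model.  Every
continuous linear functional that annihilates $\mathcal W$ therefore
annihilates $(p(t),p'(t))$ for all $t\ge0$.  Take $t=s$.
\end{proof}

\section{Recovery of the spectrum}\label{sec:spectrum}

\begin{proposition}\label{prop:spectrum}
If $\mu$ is generic and is matched with $\mu'$, then every eigenvalue of
$\mu$ is an eigenvalue of $\mu'$.
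\end{proposition}

The proof is deterministic.  It connects $\lambda_1$ to $\lambda_n$
through a complex branch point, a phenomenon known for the anharmonic
oscillator \cite{BeW,EG}.  Throughout this section $x$ and $\kappa$ are
those of (G1), and $s$ is large.  The positive constants $c,C$ may change
from line to line and depend on $\mu$, but not on $s$.

\subsection{A concentrated direction}

Put $v=V_F(\mu)$ and $\mu^s=e^{s(v-v(x))}\mu\le\mu$.  For $B\in\cA_1$,
multiplying a measure by a constant does not change $V_B$.  So $\mu^s$
may replace $m$ in Proposition~\ref{prop:two-step}.

\begin{lemma}\label{lem:bump}
Let $\eta=1/(4\kappa)$.  The space $\{V_B(\mu^s):B\in\cA_1\}$ contains
functions $w=w_s$ and $u=u_s$ in $C_0(D)$ such that
\begin{gather}
 0\le w\le C\log s,\qquad\|w\|_{L^2(\mu)}\le C,\qquad
 w_s\to G_x\ \text{ pointwise on }D\setminus\{x\},\label{eq:w}\\
 \max u=\|u\|_\infty=1,\qquad
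 |u|\le Cs^{-\eta}\ \text{ outside }B(x,s^{-\eta}).\label{eq:u}
\end{gather}
On a fixed neighborhood of $x$, the $\theta$-H\"older constant of $u$ is
at most $s^C$.
\end{lemma}

\begin{proof}
In this proof $\lambda_j$, $\phi_j$ and $\nu=\nu_1$ refer to $\mu^s$.
Put $r=s^{-2\eta}$ and $B_0=B(x,r)$.  By (G1) and the H\"older
continuity of $v$,
\begin{equation}\label{eq:tilt}
 \mu^s\le e^{-c\sqrt s}\mu\ \text{ on }D\setminus B_0,\qquad
 \mu^s\ge c\mu\ \text{ on }B(x,s^{-1/\theta}).
\end{equation}
A fixed test function in the Rayleigh quotient gives
$\lambda_1\le s^C$, and $\mu^s\le\mu$ gives $\lambda_1\ge c$.  From
$\phi_j=\lambda_jU(\phi_j\mu^s)$ and \eqref{eq:green} we get
$\|\phi_j\|_\infty\le C\lambda_j$.  Thus $\nu(B_0)\ge1/2$ and
$\int_{B_0}\phi_1\,d\mu^s\ge s^{-C}$.  It follows that
$\phi_1\ge s^{-C}$ on a fixed neighborhood of $x$.

We next show that
\begin{equation}\label{eq:gap}
 \frac{\lambda_2+\lambda_1}{\lambda_2-\lambda_1}\le s^C.
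\end{equation}
We may assume $\lambda_2\le2\lambda_1$.  Then
$\|\phi_2\|_\infty\le s^C$ and $\int_{B_0}\phi_2^2\,d\mu^s\ge1/2$, so
\[
 \int\phi_2^+\phi_1\,d\mu^s=\int\phi_2^-\phi_1\,d\mu^s
 =\frac12\int|\phi_2|\phi_1\,d\mu^s\ge s^{-C}.
\]
By \eqref{eq:tilt}, $\int_{B_0}\phi_2^\pm\,d\mu^s\ge s^{-C}$.  As in the
nodal estimate of \cite{Cai3}, testing the Green operator on
$L^2(\mu^s)$ with $|\phi_2|$ gives
\[
 \lambda_1^{-1}-\lambda_2^{-1}
 \ge4\iint G(y,z)\phi_2^+(y)\phi_2^-(z)\,\mu^s(dy)\mu^s(dz)\ge s^{-C}.
\]
This proves \eqref{eq:gap}.

Take $w=U\nu=\gamma^{-2}V_F(\mu^s)$.  The probability measure $\nu$ is
at most $s^C\mu$, and at most $e^{-c\sqrt s}\mu$ outside $B_0$.  This
gives \eqref{eq:w} and a local H\"older constant $s^C$ for $w$.  With
$r_1=s^{-1/\theta}$, Jensen's formula yields
\[
 w(x)-\frac1{2\pi r_1}\int_{\partial B(x,r_1)}w
 =\int\log^+\frac{r_1}{|y-x|}\,\nu(dy)\ge s^{-C}.
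\]
By H\"older continuity there are two balls of radius $s^{-C}$ inside
$B(x,r_1)$ on which the values of $w$ are separated by $s^{-C}$.  Each
has $\nu$-mass at least $s^{-C}$.  Hence $\Var_\nu(w)\ge s^{-C}$.

By \eqref{eq:hessian} and \eqref{eq:gap},
$\dd^2F(\mu^s)[w,k]=\int k\,d\sigma$, where
\[
 \sigma=\rho\nu,\qquad\sigma(D)=0,\qquad\|\rho\|_{L^2(\nu)}\le s^C.
\]
The potential $U\sigma$ is a constant multiple of
$V_{\Gamma(F,F)}(\mu^s)$, and
\[
 \|U\sigma\|_\infty\ge\int U\sigma\,d\nu=\dd^2F(\mu^s)[w,w]
 \ge\Var_\nu(w)\ge s^{-C}.
\]
Set $u=\pm U\sigma/\|U\sigma\|_\infty$, with the sign chosen so that
$\max u=1$.  Then $u=U(f\mu)$, where $\int f\,d\mu=0$,
$\|f\|_{L^2(\mu)}\le s^C$ and
$\|f\|_{L^2(D\setminus B_0,\mu)}\le e^{-c\sqrt s}$.  The H\"older bound
follows.

Let $\sigma_0=f\mu|_{B_0}$ and $u_0=U\sigma_0$.  Both
$\|u-u_0\|_\infty$ and $|\sigma_0(D)|$ are $O(e^{-c\sqrt s})$.  Since
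$u_0$ is harmonic outside $\overline{B_0}$ and $|u_0|\le2$, we have
$|\nabla u_0|\le C/r$ on $\partial B(x,2r)$.  For $|y-x|\ge\sqrt r$,
apply Green's formula in $B(x,2r)$ to $u_0$ and the harmonic function
$g=G_y-G_y(x)$.  It gives
\[
 |u_0(y)-G_y(x)\sigma_0(D)|
 =\frac1{2\pi}\left|\int_{\partial B(x,2r)}
 (u_0\,\partial_ng-g\,\partial_nu_0)\right|
 \le\frac{Cr}{|y-x|}\le C\sqrt r.
\]
This proves \eqref{eq:u}.
\end{proof}

\subsection{The limiting resonator}

Fix $n\ge1$.  By \eqref{eq:w}, $\|1-e^{-aw}\|_{L^2(\mu)}\le Ca$ for
$a\ge0$, and the same bound holds with $G_x$ in place of $w$.  Using
(G2), we can therefore fix $a>0$ with the following properties.  The
measure $\bar\mu=e^{-aG_x}\mu$ has eigenvalues
$\bar\lambda_1<\cdots<\bar\lambda_{n+1}$, its $n$th eigenfunction
satisfies
\begin{equation}\label{eq:nonvanishing}
 \bar\phi_n(x)\ne0,
\end{equation}
and $\lambda_n(e^{-a'w}\mu)$ is simple for $0\le a'\le a$ and all large
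$s$.

For $b\in\C$ write
\[
 m_b=e^{-aw+bu}\mu=\omega_b+\beta_b,
\]
where $\beta_b$ is the restriction of $m_b$ to $B_1=B(x,s^{-\eta})$.  By
Lemma~\ref{lem:bump}, for $|b|\le C\log s$ the density $d\omega_b/d\mu$
is bounded and converges pointwise off $x$ to $e^{-aG_x}$, uniformly in
$b$.  In particular,
\begin{equation}\label{eq:outer}
 \sup_{|b|\le C\log s}\|K_{\omega_b}-K_{\bar\mu}\|_{\HS}\longrightarrow0.
\end{equation}

\begin{lemma}\label{lem:resonator}
There are $b_s\in(0,C\log s)$ and an entire function $\mathcal D_*$ such
that the following hold along a sequence $s\to\infty$.
\begin{enumerate}
\item[(i)] $\mathcal D(\lambda;m_{b_s+z})\to
\mathcal D(\lambda;\bar\mu)\,\mathcal D_*(\lambda,z)$ locally uniformly
on $\C^2$.
\item[(ii)] For $z$ in any compact real interval,
$\lambda_1(\beta_{b_s+z})\to\ell(z)$ uniformly and
$\lambda_2(\beta_{b_s+z})\ge(1+c)\lambda_1(\beta_{b_s+z})$.
\item[(iii)] For real $z$, the zeros of $\mathcal D_*(\cdot,z)$ are
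positive.  The least one is $\ell(z)$, and it is simple.  The function
$\ell$ is analytic, has negative derivative, and maps $\R$ onto
$(0,\infty)$.
\item[(iv)] $\lim_{R\to\infty}\limsup_{s\to\infty}
\sup_{0\le b\le b_s-R}\|K_{\beta_b}\|=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\beta_0(D)\le Cs^{-\alpha\eta}$.  Since $u\ge1/2$ on a ball of
radius $s^{-C}$ in $B_1$, also $\beta_b(D)\ge e^{b/2}s^{-C}$ for
$b\ge0$.  Choose $b_s\in(0,C\log s)$ with $\beta_{b_s}(D)=1/\log s$.  The
function $b\mapsto\log\beta_b(D)$ is convex and $1$-Lipschitz.  Its chord
over $[0,b_s]$ has slope at least some $\delta>0$ independent of $s$.
Consequently,
\begin{equation}\label{eq:mass}
 (\log s)\,\beta_{b_s+z}(D)\le e^{\delta z}\quad(-b_s\le z\le0),\qquad
 (\log s)\,\beta_{b_s+z}(D)\ge e^{\delta z}\quad(z\ge0).
\end{equation}

Let $\beta=\beta_b$ with $0\le b\le C\log s$, so that $\beta\le s^C\mu$.
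On $B_1\times B_1$ we have $G\ge c\log s$.  Splitting the integral at
distance $s^{-C'}$, with $C'$ large, gives
\begin{equation}\label{eq:bubble-green}
 \sup_y\int G_y^2\,d\beta\le C(\log s)^2\beta(D)+s^{-1}.
\end{equation}
Hence, when $\beta(D)\le1$,
\begin{equation}\label{eq:bubble-norm}
 c(\log s)\beta(D)\le\|K_\beta\|\le\|K_\beta\|_{\HS}
 \le C(\log s)\beta(D)+s^{-1/2}.
\end{equation}
Together with \eqref{eq:mass}, this proves (iv).

The functions $z\mapsto-\log\lambda_1(\beta_{b_s+z})$ are convex,
$1$-Lipschitz and bounded at zero.  Pass to a locally uniform limit
$-\log\ell$.  By \eqref{eq:mass} and \eqref{eq:bubble-norm}, it tends to
$\pm\infty$ as $z\to\pm\infty$.

Now let $z$ be real and bounded, $\beta=\beta_{b_s+z}$ and
$\tilde\beta=(\log s)\beta$.  Normalize the positive first eigenfunction
$\psi$ of $\beta$ in $L^2(\tilde\beta)$.  By \eqref{eq:bubble-green} and
the Cauchy--Schwarz inequality, $\psi\le C$, and hence
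$\int\psi\,d\tilde\beta\ge c$.  The reversible Markov kernel on $B_1$
\[
 \lambda_1(\beta)\,G(y,y')\frac{\psi(y')}{\psi(y)}\,\beta(dy')
 \ge c\,\psi(y')\,\tilde\beta(dy')
\]
has eigenvalues $\lambda_1(\beta)/\lambda_j(\beta)$.  Doeblin's
condition gives (ii).

For bounded complex $z$, the operators $K_\beta$ are bounded in
Hilbert--Schmidt norm.  They and their adjoints tend strongly to zero,
because for bounded $f\in H$,
\[
 \|K_\beta f\|_H^2\le\|K_{|\beta|}\|\int|f|^2\,d|\beta|\longrightarrow0.
\]
Approximating $K_{\bar\mu}$ by finite-rank operators, we see that
$K_{\bar\mu}K_\beta\to0$ in trace norm, locally uniformly in $z$.  The
function ${\det}_2(1-\cdot)$ is Lipschitz on Hilbert--Schmidt balls, and
\[
 {\det}_2(1-X)\,{\det}_2(1-Y)
 ={\det}_2(1-X-Y+XY)\,e^{\operatorname{Tr}XY}.
\]
By Montel's theorem, $\mathcal D(\lambda;\beta_{b_s+z})$ has a
subsequential limit $\mathcal D_*$, with $\mathcal D_*(0,z)=1$.  Now
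\eqref{eq:outer} gives (i).  The statements on zeros in (iii) follow from
(ii) and Hurwitz's theorem, and they imply that $\ell$ is analytic.
Finally, a differentiable convex function that tends to $-\infty$ at
$-\infty$ has positive derivative everywhere.
\end{proof}

\subsection{Avoided crossings}

Define $z_n<\cdots<z_1$ by $\ell(z_j)=\bar\lambda_j$.

\begin{lemma}\label{lem:avoided}
There is no subsequence along which $m_{b_s+z_s}$ has a multiple
eigenvalue $\lambda^{(s)}$ with $z_s\in\R$, $z_s\to z_n$ and
$\lambda^{(s)}\to\bar\lambda_n$.
\end{lemma}

\begin{proof}
Suppose there is one, and write $m_{b_s+z_s}=\omega+\beta$.  Let
$\psi\in H$ be the positive first eigenfunction of $\beta$.  The
eigenspace of $\lambda^{(s)}$ contains a real $f$ with $\|f\|_H=1$ and
$\langle f,\psi\rangle_H=0$.  Then $K_\beta f$ is orthogonal to $\psi$ as
well, and so is $K_\omega f=f/\lambda^{(s)}-K_\beta f$.  Equivalently,
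\[
 \int_{B_1}(K_\omega f)\,\psi\,d\beta=0.
\]
Thus the continuous function $K_\omega f$ has a zero in $B_1$.  On the
other hand, Lemma~\ref{lem:resonator}(ii) gives
\[
 \|K_\omega f\|_H\ge\frac1{\lambda^{(s)}}-\frac1{\lambda_2(\beta)}\ge c.
\]

Pass to a subsequence with $f\rightharpoonup f_\infty$ in $H$, so that
$f\to f_\infty$ in $L^2(\mu)$.  Then $K_\omega f\to K_{\bar\mu}f_\infty$
in $H$ and uniformly, while $K_\beta f\rightharpoonup0$.  Therefore
$f_\infty=\bar\lambda_nK_{\bar\mu}f_\infty$ is nonzero and vanishes at
$x$.  This contradicts \eqref{eq:nonvanishing}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spectrum}]
On a small bidisc around $(\bar\lambda_n,z_n)$, the limit in
Lemma~\ref{lem:resonator}(i) is a nonvanishing multiple of
$(\lambda-\bar\lambda_n)(\lambda-\ell(z))$.  Shrink the $z$-disc if
necessary.  For large $s$, the zeros of $\mathcal D(\lambda;m_{b_s+z})$
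in the bidisc are then the roots of a monic quadratic in $\lambda$.  Its
discriminant is holomorphic in $z$, is real on the real axis, and
converges to $(\ell(z)-\bar\lambda_n)^2$.  It has exactly two zeros in
the disc, counted with multiplicity, and both tend to $z_n$.  By
Lemma~\ref{lem:avoided} they are not real.  So they form a conjugate pair
of simple zeros, and a loop around one of them exchanges the two roots.

We now continue the first eigenvalue along a path of simple zeros, with
$s$ large and fixed.
\begin{enumerate}
\item Start at $z=z_1+1$, where $\lambda_1(m_{b_s+z})$ is the zero close
to $\ell(z)$.  Move left along the real axis, passing $z_1,\ldots,z_n$ on
small semicircles, and stop just to the left of $z_n$.  On this compact
path $\ell(z)$ is a simple zero of the limit in
Lemma~\ref{lem:resonator}(i).  The continued zero therefore stays simple
and close to $\ell(z)$.
\item Make a loop around one zero of the discriminant.  The continued
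zero is now close to $\bar\lambda_n$.
\item Move along the real axis to $b=0$.  For $z<z_n$ we have
$\ell(z)>\bar\lambda_n$.  By Lemma~\ref{lem:resonator}(i) and (iii) for
$z\ge-R$, and by (iv) and \eqref{eq:outer} for $z\le-R$, the eigenvalue
$\lambda_n(m_b)$ is simple and close to $\bar\lambda_n$ on this segment.
It is the continued zero.
\item Decrease $a$ to zero.  By the choice of $a$ the zero stays simple,
and it ends at $\lambda_n(\mu)$.
\end{enumerate}
Since the zero is simple throughout, this path continues the germ
$\lambda(a,b)=\lambda_1(e^{-aw+bu}\mu)$ holomorphically in both
variables.

By Proposition~\ref{prop:two-step} there are $w',u'\in H'$ such that
\[
 \mathcal D\bigl(\lambda(a,b);e^{-aw'+bu'}\mu'\bigr)=0
\]
for real $(a,b)$ near the starting point.  The determinant is entire in
$(\lambda,a,b)$, so the identity persists along the path.  At the
endpoint it reads $\mathcal D(\lambda_n(\mu);\mu')=0$.
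\end{proof}

\section{Recovery of the surface}\label{sec:surface}

\subsection{The Green kernel}

\begin{proposition}\label{prop:surface}
Let $\mu,\mu'$ be generic, and suppose $A(\mu)=A(\mu')$ for all
$A\in\cA_\infty$.  Then $\gamma=\gamma'$, and $T_*\mu=\mu'$ for a
conformal or anticonformal bijection $T:D\to D'$.
\end{proposition}

\begin{proof}
Define $\Phi=(\gamma^2U\nu_n)_{n\ge1}:\overline D\to\R^{\mathbb N}$ and
$X=\Phi(\overline D)$.  The map $\Phi$ is continuous and vanishes on
$\partial D$.  By (G3), it is a homeomorphism from $D$ onto
$X\setminus\{0\}$.  For a finitely supported real sequence $t$ and
$B=-\sum_nt_nY_n$, we have $V_B=t\cdot\Phi$ and
\[
 \dd^jS[V_B,\ldots,V_B]
 =\iint\bigl(t\cdot(\Phi(x)+\Phi(y))\bigr)^jG(x,y)^2\,\mu(dx)\mu(dy).
\]
By Lemma~\ref{lem:derivatives}, these numbers agree in the two models.
They are the moments of the image of $G^2\mu\otimes\mu$ under
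$(x,y)\mapsto\Phi(x)+\Phi(y)$.  This image has compact support $X+X$, so
it is the same in the two models.  In particular $X+X=X'+X'$.

Condition (G3) implies
\[
 X=\{p\in X+X:2p\in X+X\}.
\]
Thus $X=X'$, and $T=(\Phi')^{-1}\circ\Phi$ is a homeomorphism from $D$
onto $D'$.  Put $\tilde\mu=(T^{-1})_*\mu'$ and
$\tilde G(x,y)=G'(Tx,Ty)$.  Again by (G3), the sum $\Phi(x)+\Phi(y)$
determines the unordered pair $\{x,y\}\subset D$.  By symmetry,
\[
 G^2\,\mu\otimes\mu=\tilde G^2\,\tilde\mu\otimes\tilde\mu.
\]
Hence $\mu=\rho\tilde\mu$ for a positive density $\rho$, and
\begin{equation}\label{eq:gauge}
 \tilde G(x,y)^2=\rho(x)\rho(y)G(x,y)^2
\end{equation}
almost everywhere.  Fixing typical values of $y$ shows that $\rho$ has a
positive continuous version.  Since $\mu$ has full support,
\eqref{eq:gauge} then holds for all $x\ne y$.

Suppose $\rho(x_0)>1$.  Comparing the logarithmic singularities in
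\eqref{eq:gauge} gives $|Tx-Ty|\le C|x-y|^{1+\delta}$ near $x_0$, for
some $\delta>0$.  Then $T$ is constant near $x_0$, which is impossible.
The same argument for $T^{-1}$ excludes $\rho(x_0)<1$.  Therefore
$T_*\mu=\mu'$ and $\tilde G=G$.  It follows that
$(U\nu_1')\circ T=U\nu_1>0$.  The first coordinate of $\Phi'\circ T=\Phi$
now gives $\gamma=\gamma'$.

Write $G(x,y)=-\log|x-y|+g(x,y)$, with $g$ smooth on $D\times D$.  The
identity $\tilde G=G$ becomes
\[
 e^{-g'(Tx,Ty)}|Tx-Ty|=e^{-g(x,y)}|x-y|.
\]
So $T$ preserves the lengths of curves for the smooth conformal metrics
$e^{-g(x,x)}|dx|$ and $e^{-g'(x,x)}|dx|$.  By the Myers--Steenrod theorem
it is a smooth isometry of these metrics.  It is therefore conformal or
anticonformal.
\end{proof}

\subsection{Final proof of Theorem~\ref{thm:main}}\label{sec:final-proof}

Restrict to paths for which Lemma~\ref{lem:observe} holds and the
measures at all rational times are generic.  Assume
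\eqref{eq:same-tone}.  By Lemma~\ref{lem:observe}, $\mu_t$ and $\mu_t'$
are matched for every $t\in[0,\varepsilon)\cap\Q$.
Proposition~\ref{prop:spectrum}, applied in both directions, and
simplicity give
\[
 \lambda_n(\mu_t)=\lambda_n(\mu_t'),\qquad
 n\ge1,\quad t\in[0,\varepsilon)\cap\Q.
\]
Thus all generators of $\cA_\infty$ agree on this interval.  By
Lemma~\ref{lem:observe} again, all elements of $\cA_\infty$ agree at time
zero.  Proposition~\ref{prop:surface} yields $\gamma=\gamma'$ and the map
$T$.

Suppose now that both domains are smooth.  By the Kellogg--Warschawski
theorem, $T$ extends to a diffeomorphism of their closures.  Let $J$ be
its stretch factor.  For an arc $I\subset\partial D$, let $C_r(I)$ be the
set of points of $D$ within distance $r$ of $\partial D$ whose nearest
boundary point lies in $I$.  By Lemma~\ref{lem:collar}, there is a
deterministic sequence $r_l\to0$ along which, almost surely in both
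models,
\[
 r_l^{-1}\mu_0(C_{r_l}(I))\longrightarrow|I|
\]
for all arcs with endpoints in a fixed countable dense set.  We include
this event in the two sets of paths.

If $J>1$ at a boundary point, choose such an arc $I$ with $J>1$ on its
closure.  Choose another such arc $I'$, compactly contained in the
interior of $T(I)$, with $|I'|>|I|$.  For small $r$ we have
$C_r(I')\subset T(C_r(I))$.  Since $T_*\mu_0=\mu_0'$, this forces
$|I'|\le|I|$, a contradiction.  The same argument applies to $T^{-1}$, so
$J=1$ on $\partial D$.  The function $\log J$ is harmonic and hence
vanishes in $D$.  Thus $T$ is a Euclidean isometry.\qed

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Take two copies of the process that are conditionally independent given
$(\lambda_1(\mu_t))_{0\le t<\varepsilon}$.  By Theorem~\ref{thm:main},
their initial measures lie almost surely in the same orbit of the compact
symmetry group of $D$.  This orbit is therefore a measurable function of
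the observation.  By \cite{BSS}, $h_0$ is a measurable function of
$\mu_0$.  Applying that function to a Haar-distributed element of the
orbit proves (i).

Let $1\le N\le\infty$, and suppose that the first $N$ eigenvalues form a
Markov process.  By (i) and reversibility, $[h_0]$ is determined by the
future of this process and also by its past.  These are conditionally
independent given the present, so the first $N$ eigenvalues at time zero
determine $[h_0]$.  If $N<\infty$, they then determine $\lambda_{N+1}$.
This contradicts the existence of a joint density and proves (ii).  For
$N=\infty$ we obtain one implication in (iii).

Conversely, suppose that the spectrum determines $[h_0]$.  It then
generates the $\sigma$-field of events invariant under the symmetries of
$D$.  The Ornstein--Uhlenbeck semigroup commutes with these symmetries,
so it preserves invariant functions.  The spectral process is therefore
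Markov.
\end{proof}

\begin{remark}\label{rem:normalization}
The measure in \cite{BW} is $R^{\gamma^2/2}M_\gamma(h)$, where $R$ is the
conformal radius.  This weight is bounded, continuous and positive in
$D$.  It preserves admissibility and the shift rule, and the arguments of
\cite{Cai1} and those above apply to it.  In Lemma~\ref{lem:collar}, the
factor $r^{-1}$ becomes $c_\gamma r^{-1-\gamma^2/2}$, with $c_\gamma$
independent of the domain.
\end{remark}

\appendix
\section{Isolation of the maximum}\label{sec:peak}

\begin{proof}[Proof of (G1)]
Put $v=U\nu_1$ and fix a deterministic compact set $E\subset D$.  For
dyadic $r$, set
\[
 \epsilon=r^{(\alpha'+1)/\theta},\qquad\Lambda=r^{-\alpha'-1},\qquad
 \tau=r\,\epsilon^4\Lambda^{-3}.
\]
We show that almost surely, for all small $r$, the set
$E\cap\{v\ge\max v-\tau^2\}$ has diameter at most $r$.  Since $v$ is
positive, vanishes on $\partial D$, and $\tau$ is a fixed power of $r$,
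exhausting $D$ by compact sets then gives (G1).

Let $\mathcal K_r$ consist of the functions
\[
 k=G_p\wedge\log(1/\epsilon)-G_q\wedge\log(1/\epsilon),
\]
where $p\ne q$ range over an $\epsilon$-net of $E$.  There are
$O(\epsilon^{-4})$ of them, and
$\|k\|_\infty+\|k\|_H\le C\log(1/r)$.  Given $k$, let $v_t$ be the
potential $U\nu_1$ associated with $e^{tk}\mu$.  Call $\mu$
\emph{$k$-bad} if
\begin{equation}\label{eq:bad-regular}
 \|\partial_tv_t\|_\infty+\|\partial_t^2v_t\|_\infty\le\Lambda,
 \qquad|t|\le2/\Lambda,
\end{equation}
and there are $x,y\in D$ with
\begin{equation}\label{eq:bad}
 v(x),v(y)\ge\max v-\tau^2,\qquad
 \partial_t\bigl(v_t(x)-v_t(y)\bigr)\big|_{t=0}\ge1/\Lambda.
\end{equation}

Condition on the component of $h$ orthogonal to $k$.  Then
$\mu=e^{tk}\mu_*$, where $t$ is Gaussian with density at most
$C\|k\|_H\le\Lambda$.  Parametrize $v_t$ along this line.  Let $I$ be an
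interval of length $1/\Lambda$ containing a bad parameter $t_0$.  On
$|t-t_0|\le2/\Lambda$, each function $v_t(x)+\Lambda(t-t_0)^2/2$ is
convex and $2\Lambda$-Lipschitz in $t$.  So is their maximum $M(t)$ over
$x$.  At every bad $t\in I$,
\[
 M(t+\tau)+M(t-\tau)-2M(t)\ge\frac\tau\Lambda-2\tau^2
 \ge\frac\tau{2\Lambda}.
\]
The left side is nonnegative, and its integral over $I$ is at most
$4\Lambda\tau^2$.  Thus the bad parameters in $I$ have measure at most
$8\Lambda^2\tau$.  Summing over a partition of $\R$ against the Gaussian
density bounds the probability of being $k$-bad by $C\Lambda^3\tau$.  The
union over $\mathcal K_r$ has probability $O(r)$.  Almost surely,
therefore, $\mu$ is not $k$-bad for any $k\in\mathcal K_r$ once $r$ is
small.

The map $k\mapsto v$ is analytic near zero from $L^\infty(\mu)$ to
$C_0(D)$.  Hence \eqref{eq:bad-regular} holds for all
$k\in\mathcal K_r$ when $r$ is small.  Suppose that $x,y\in E$ satisfy
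the first condition in \eqref{eq:bad} and $|x-y|\ge r$.  The function
$g=G_x-G_y$ is at least $1$ on $B(x,cr)$ and at most $-1$ on $B(y,cr)$.
So $\Var_{\nu_1}(g)\ge cr^{\alpha'}$.  By \eqref{eq:frostman} and
\eqref{eq:green}, some $k\in\mathcal K_r$ satisfies
$\|k-g\|_{L^2(\mu)}\le C\epsilon^\theta$.  The form \eqref{eq:hessian}
is bounded on $L^2(\mu)$, and thus
\[
 \partial_t\bigl(v_t(x)-v_t(y)\bigr)\big|_{t=0}=\dd^2F[k,g]
 \ge cr^{\alpha'}-Cr^{\alpha'+1}\ge1/\Lambda
\]
for small $r$.  Then $\mu$ is $k$-bad, a contradiction.
\end{proof}

\section{Transversality}\label{sec:transversality}

\subsection{Regular zeros and a derivation}

Let $f=(f_1,\ldots,f_N)$ be a Borel function of $\mu$ and of a parameter
$\vartheta$ in an open subset of $\R^p$.  Its components need only be
defined locally and up to sign.  Call a zero $\vartheta$ of
$f(\cdot,\mu)$ \emph{regular} if there are basis vectors
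$e_{i_1},\ldots,e_{i_N}$ with the following property.  Near
$(\vartheta,0)$, the map
\[
 (\vartheta',\xi)\longmapsto
 f\bigl(\vartheta',e^{\sum_l\xi_le_{i_l}}\mu\bigr)
\]
is $\theta$-H\"older in $\vartheta'$ and has a jointly continuous,
invertible derivative in $\xi$.

\begin{lemma}\label{lem:regular-zero}
If $N>p/\theta$, then almost surely $f(\cdot,M_\gamma(h))$ has no regular
zero.
\end{lemma}

\begin{proof}
Fix $i_1,\ldots,i_N$ and condition on all other Gaussian coordinates.  By
the implicit function theorem, near a regular zero the equation $f=0$
expresses the remaining $N$ coordinates as a $\theta$-H\"older function
of $\vartheta$.  The coordinates for which such a zero exists are covered
by countably many H\"older images of subsets of $\R^p$.  They form a set
of Hausdorff dimension at most $p/\theta<N$, which is Lebesgue null.
\end{proof}

In both applications below, each $f_j$ is an analytic function of Green
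kernels and densities in $L^4(\mu)$.  The required continuity then
follows from \eqref{eq:green}.  A zero is therefore regular as soon as
the functionals $\dd f_j$ on $H$ are linearly independent.

To prove independence we adapt Cai's argument \cite{Cai1,Cai2}, which
separates the singular and absolutely continuous parts of a Laplacian.
For an open set $O\subset D$, consider continuous
$f\in H^1_{\mathrm{loc}}(O)$ such that
\[
 -\frac1{2\pi}\Delta f=(Lf)\,\mu+q\,dx,
 \qquad Lf\in C(O),\quad q\in L^1_{\mathrm{loc}}(O).
\]
The function $Lf$ is unique, because $\mu$ is singular and has full
support.  Since $\Delta(fg)=f\Delta g+g\Delta f+2\nabla f\cdot\nabla g$,
these functions form an algebra, and
\begin{equation}\label{eq:derivation}
 L(fg)=f\,Lg+g\,Lf,\qquad Lf=0\quad\text{for smooth }f.
\end{equation}

We also need one perturbation formula.  Let $(\lambda,\phi)$ be a simple
eigenpair of an admissible measure $m$, and let $g\in L^2(m)$ be
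orthogonal to $\phi$.  The Fredholm alternative gives a unique
$R\perp\phi$ in $L^2(m)$ with
\[
 R=g+\lambda U(Rm).
\]
Along $e^{tk}m$ we have
$\dot\phi-\lambda U(\dot\phi m)=U((\dot\lambda+\lambda k)\phi m)$ at
$t=0$.  Pairing with $R$ in $L^2(m)$ gives
\begin{equation}\label{eq:variation}
 \int g\dot\phi\,dm=\int k\phi\,(R-g)\,dm.
\end{equation}

\subsection{The two nonvanishing conditions}

\begin{proof}[Proof of (G2)]
Fix $n$.  For rational $a>0$, let $(\lambda_a,\phi_a)$ be the $n$th
eigenpair of $m_a=e^{-aG_x}\mu$.  It is simple for small $a$.  Put
\[
 f_a(x,\mu)=\int G_x\phi_a\,dm_a=\phi_a(x)/\lambda_a .
\]
At a zero of $f_a$, formula \eqref{eq:variation} with $g=G_x$ gives
\[
 \dd f_a[k]=\int k\,g_a\,d\mu,\qquad
 g_a=e^{-aG_x}\phi_aR_a,\qquad R_a=G_x+\lambda_aU(R_am_a).
\]
On $D\setminus\{x\}$, the operator $L$ multiplies both $\phi_a$ and $R_a$
by the smooth function $\lambda_ae^{-aG_x}$.  By \eqref{eq:derivation},
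\[
 L^jg_a=(2\lambda_ae^{-aG_x})^jg_a,\qquad j\ge0.
\]
For finitely many distinct $a$, these multipliers are pairwise distinct
on a punctured neighborhood of $x$.  By the Vandermonde determinant, a
nontrivial linear relation among the $g_a$ forces one of them to vanish
there.  Since $R_a$ tends to infinity at $x$, the corresponding $\phi_a$
vanishes on an open set.

This contradicts unique continuation.  Indeed, on any sufficiently small
disc a Neumann series gives a positive continuous solution $P$ of the
eigenvalue equation, and $\operatorname{div}(P^2\nabla(\phi_a/P))=0$.
Planar uniformly elliptic equations in divergence form with bounded
measurable coefficients have the unique continuation property
\cite{Ale}; see also \cite[Appendix A]{Cai2}.

Thus every common zero of finitely many $f_a$ is regular.  By
Lemma~\ref{lem:regular-zero}, almost surely no point $x$ is a zero of
more than $2/\theta$ of them.  This proves (G2).
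\end{proof}

\begin{proof}[Proof of (G3)]
Take as parameters distinct points $x_1,\ldots,x_j\in D$ and a nonzero
vector $c\in\R^j$.  Put
\[
 w=\sum_ic_iG_{x_i},\qquad
 f_n=\int w\,d\nu_n=\sum_ic_iU\nu_n(x_i).
\]
At a zero of $f_n$, apply \eqref{eq:variation} with $g=w\phi_n$ and write
$\chi_n=R-g=\lambda_nU(R\mu)$.  Then
\[
 \dd f_n[k]=\int k\,g_n\,d\mu,\qquad g_n=w\phi_n^2+2\phi_n\chi_n.
\]
On $O=D\setminus\{x_1,\ldots,x_j\}$ we have $Lw=0$,
$L\phi_n=\lambda_n\phi_n$ and $L\chi_n=\lambda_n(\chi_n+w\phi_n)$.  Hence
\[
 (L-2\lambda_n)g_n=2\lambda_nw\phi_n^2,\qquad(L-2\lambda_n)^2g_n=0.
\]
The harmonic function $w$ is nonzero on a dense open subset of $O$, so
$g_n\ne0$.  The $g_n$ are therefore generalized eigenvectors of $L$ with
distinct eigenvalues, and they are linearly independent.  For
$N>3j/\theta$, Lemma~\ref{lem:regular-zero} shows that
$f_1,\ldots,f_N$ almost surely have no common zero.  This proves (G3) and
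completes the proof of Proposition~\ref{prop:generic}.
\end{proof}

\section{GMC mass of boundary collars}\label{sec:collar}

\begin{lemma}\label{lem:collar}
If $D$ is smooth and $I\subset\partial D$ is an arc, then
$r^{-1}\mu_0(C_r(I))\to|I|$ in probability as $r\downarrow0$.
\end{lemma}

\begin{proof}
Fix $0<\delta<1$.  Put $\Sigma=C_r(I)\setminus C_{\delta r}(I)$ and
$Z=\mu_0(\Sigma)/|\Sigma|$.  The discarded part has expected mass
$O(\delta r)$, and $|\Sigma|\sim(1-\delta)r|I|$.  It is therefore enough
to prove $Z\to1$ in probability.

Let $x$ be uniform in $\Sigma$ and independent of the field.  Girsanov's
formula gives, for bounded continuous $f$,
\begin{equation}\label{eq:rooted}
 \E[Zf(Z)]=\E f(Z+W),\qquad
 W=\frac1{|\Sigma|}\int_\Sigma\bigl(e^{\gamma^2G(x,y)}-1\bigr)\,\mu_0(dy).
\end{equation}
On $\Sigma\times\Sigma$ we have $G(x,y)\le C\log(1+r^2/|x-y|^2)$
\cite[Theorem 6.23]{CZ}.  So the region $|y-x|\ge\delta r/2$ contributes
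$O_\delta(r)$ to $\E W$.

On $B(x,\delta r/2)$ the covariance is $\log(r/|y-z|)+O_\delta(1)$.
Kahane's inequality and GMC scaling \cite{RV} give, for $0<q<1$ and
$j\ge1$,
\[
 \E\,\mu_0(B(x,2^{-j}\delta r))^q\le C_\delta r^{2q}2^{-j\zeta(q)},
 \qquad\zeta(q)=\Bigl(2+\frac{\gamma^2}2\Bigr)q-\frac{\gamma^2}2q^2.
\]
Since $\gamma<2$, we can choose $q$ so small that $\zeta(q)>\gamma^2q$.
Summing over dyadic annuli, the contribution of this ball to $W$ has
$q$th moment $O_\delta(r^q)$.  Thus $W\to0$ in probability.

Take $f(z)=\min\{z,2\}$ in \eqref{eq:rooted}.  Since $\E Z=1$,
\[
 \E[(Z-1)(f(Z)-1)]=\E[f(Z+W)-f(Z)]\longrightarrow0.
\]
The integrand on the left is at least $\min\{(Z-1)^2,1\}$, so $Z\to1$ in
probability.
\end{proof}

\end{document}
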